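\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\gis}{\mathbf{I}}
\newcommand{\gir}{\iota}
\newcommand{\egir}{\bar{\iota}}
\newcommand{\egic}{\bar{\mathfrak{i}}}
\newcommand{\past}[1]{\mathcal{P}_{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Greedy maximal independent sets: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, M\'esz\'aros, Michaeli and Shikhelman proved that the density of the random greedy maximal independent set obeys a law of large numbers along locally convergent graph sequences with subfactorial path growth, and that paths minimise its expectation among trees. We give short, self-contained proofs of both theorems. The first uses no exploration algorithms and works under a weaker growth assumption. The second replaces tree transformations and finite-difference estimates by one counting identity, and shows that the path is the only minimiser.
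\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices is \defn{independent} if it spans no edge. The \defn{random greedy algorithm} goes through the vertices of a finite graph $G$ in a uniformly random order and accepts each vertex that has no accepted neighbour. Its output $\gis(G)$ is a maximal independent set (MIS). The \defn{greedy independence ratio} of $G$ is $\gir(G)=|\gis(G)|/|V(G)|$, and $\egir(G)$ denotes its expectation.

The study of this ratio goes back to the work of Flory~\cite{Flo39} and Page~\cite{Pag59} on paths. Gamarnik and Goldberg~\cite{GG10} proved that it is concentrated when the degrees are bounded. Krivelevich, M\'esz\'aros, Michaeli and Shikhelman~\cite{KMMS} allowed unbounded degrees, and showed that the asymptotic value of the ratio can be read off from the local limit of the graph sequence. They also determined the smallest value of $\egir$ among trees of any given order.

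\subsection{Our results}

We give simpler proofs of the main concentration theorem of~\cite{KMMS} (Theorem~1.2 there) and of its extremal theorem for trees (Theorem~1.4 there). Neither proof relies on any result of that paper.

We keep its terminology. Give the vertices of a locally finite graph independent uniform \defn{labels} in $[0,1]$, and run the algorithm on every finite subgraph in increasing order of labels. The \defn{past} $\past{v}$ of a vertex $v$ consists of $v$ and the endpoints of all paths from $v$ along which the labels decrease. A random rooted locally finite graph $(U,\rho)$ has \defn{nonexplosive growth} if $\past{\rho}$ is almost surely finite, and in that case we put
\[
  \gir(U,\rho)=\pr\bigl[\rho\in\gis(U[\past{\rho}])\bigr].
\]
Throughout, $G_n$ is a possibly random graph on $n$ vertices (we only use that its order tends to infinity), and $\rho_n$ is a uniformly chosen vertex of $G_n$. Let $\cN_{G_n}(r)$ count the paths with at most $r$ edges that start at $\rho_n$. The sequence has \defn{subfactorial path growth} if
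\[
  \mu^*(r):=\lim_{M\to\infty}\limsup_{n\to\infty}\E\bigl[\min\{\cN_{G_n}(r),M\}\bigr]=o(r!)
  \qquad\text{as }r\to\infty.
\]
Local convergence is recalled in Section~\ref{sec:local}.

\begin{theorem}\label{thm:main}
Let $G_n$ converge locally to $(U,\rho)$. Assume that $G_n$ has subfactorial path growth or, more generally, that $(U,\rho)$ has nonexplosive growth.
\begin{enumerate}
\item[(i)] If the graphs $G_n$ are deterministic, or if they converge locally in probability, then $\gir(G_n)=(1+o(1))\,\gir(U,\rho)$ with high probability.
\item[(ii)] In all cases, $\egir(G_n)\to\gir(U,\rho)$, and $\gir(G_n)-\E[\gir(G_n)\mid G_n]\to0$ in probability.
\end{enumerate}
\end{theorem}

The condition on random sequences in (i) is not written in~\cite[Theorem~1.2]{KMMS}, but the conclusion is false without some such condition; see Section~\ref{sec:local}. Part (ii) shows that the conclusion of (i) can fail only when $\E[\gir(G_n)\mid G_n]$, a function of the input graph alone, is not concentrated.

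\subsubsection{Trees}

Let $P_n$ be the path with $n$ vertices.

\begin{theorem}\label{thm:trees}
Every tree $T$ with $n$ vertices satisfies $\egir(T)\ge\egir(P_n)$, with equality only if $T$ is a path.
\end{theorem}

The inequality is~\cite[Theorem~1.4]{KMMS}. The equality case was left open in~\cite[Sections~8 and~9]{KMMS}, and we know of no earlier proof of it.

\subsubsection{Comparison with previous work}

In~\cite{KMMS}, concentration is proved in two stages. A coupling gives the limit of the mean. The variance is then bounded through a decay of correlations between the events $v\in\gis(G_n)$, which requires a class of exploration--decision algorithms, a covariance lemma for them, and two applications of the growth assumption to the finite graphs. We never estimate these correlations. Instead, we first replace $\gir(G_n)$, with a small error in $L^1$, by an average of local indicators, and these are exactly independent at large distances. The mean and the concentration then come from the same computation, and the growth assumption is needed only in the limit graph.

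The ingredients of this proof are standard, and the gain lies in what can be left out. Localisation by decreasing paths appears in~\cite{NO08,GG10,KMMS}. Truncation and second moments are the usual tools for weak laws of stabilising functionals, as in Penrose and Yukich~\cite{PY03}. A different approach to the variance was found recently by Shaikh~\cite{Sha26}, who used the deletion stability theorem of Censor-Hillel, Haramaty and Karnin~\cite{CHK16} and induction to bound $\Var|\gis(G)|$ by the number of edges of a triangle-free graph $G$. On that route the limit of the mean must still be found by localisation. In our proof, concentration costs just one inequality beyond that step.

For trees, we begin as in~\cite{KMMS} by conditioning on the first vertex, which reduces the problem to an inequality for a certain sum $\nu(T)$. That paper proves that $\nu$ is monotone on Csikv\'ari's poset of trees~\cite{Csi10}, using an explicit formula for $\egir(P_n)$ and a chain of estimates for its higher-order differences. We use neither the poset nor the formula. We write $\nu(T)-\nu(P_n)$ as a sum of one term for each vertex of degree at least three, and check that each term is positive. Averaging an affine function over the first vertex, so that only degree counts remain, is in the spirit of Shearer~\cite{She83}. Running a three-term recurrence backwards from a zero is the device behind Miller's algorithm (see~\cite{Gau67}).

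\subsection{Organisation of the paper}

Section~\ref{sec:local} recalls local convergence and compares the two growth assumptions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:conc}. Theorem~\ref{thm:trees} is proved in Section~\ref{sec:trees}, which can be read independently. Section~\ref{sec:open} contains some final remarks.

\section{Local convergence}\label{sec:local}

Write $B(v,r)$ for the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. The ambient graph will be clear from the root. The sequence $G_n$ \defn{converges locally} to $(U,\rho)$ if
\[
  \E f(B(\rho_n,r))\to\E f(B(\rho,r))
\]
for every $r$ and every bounded function $f$ on isomorphism classes of finite rooted graphs. It converges \defn{locally in probability} if, for all such $r$ and $f$,
\[
  \frac1n\sum_{v\in V(G_n)}f(B(v,r))\to\E f(B(\rho,r))\qquad\text{in probability}.
\]
See~\cite{BS01} and~\cite[Chapter~2]{vdH24}. For deterministic graphs the two notions coincide.

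For random graphs, the first notion alone cannot give concentration. Let a fair coin decide whether $G_n$ is edgeless or a matching with $\lfloor n/2\rfloor$ edges. This sequence has subfactorial path growth, and its local limit is a vertex or an edge with equal probabilities. Thus $\gir(U,\rho)=3/4$, whereas $\gir(G_n)$ is always $1$ or $1/2+o(1)$.

\begin{claim}\label{cl:growth}
If $G_n$ has subfactorial path growth and converges locally to $(U,\rho)$, then $(U,\rho)$ has nonexplosive growth.
\end{claim}

\begin{proof}
The number of paths with at most $r$ edges from the root is a function of the ball of radius $r$. By local convergence and monotone convergence, its expectation in $U$ is $\mu^*(r)$. If $\past{\rho}$ is infinite then, by local finiteness, some path with $r$ edges from $\rho$ is decreasing. This has probability at most $\mu^*(r)/(r+1)!$, which tends to $0$.
\end{proof}

\section{Concentration via truncation}\label{sec:conc}

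\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:growth} we may assume nonexplosive growth. Fix $r\ge1$. For a vertex $v$ of $G_n$ or $U$, let $X_v$ indicate that $v\in\gis(B(v,r))$, and let $D_v$ indicate that some decreasing path from $v$ reaches distance $r$ from $v$. Both are functions of the labelled ball $B(v,r)$. Since $\past{\rho}$ is almost surely finite, $\delta_r:=\E D_\rho$ tends to $0$ as $r\to\infty$.

Each vertex of $\past{v}$ has all its lower-labelled neighbours in $\past{v}$. So the algorithm makes the same decision about $v$ on every finite induced subgraph containing $\past{v}$, and $B(v,r)$ is such a subgraph when $D_v=0$. Hence, with $Y_n=\frac1n\sum_{v\in V(G_n)}X_v$,
\begin{equation}\label{eq:trunc}
  \bigl|\gir(U,\rho)-\E X_\rho\bigr|\le\delta_r
  \qquad\text{and}\qquad
  \E\bigl|\gir(G_n)-Y_n\bigr|\le\E D_{\rho_n}\xrightarrow[n\to\infty]{}\delta_r.
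\end{equation}
Given $G_n$, the indicators $X_u$ and $X_v$ are independent unless $u\in B(v,2r)$. Hence $m_n=\E[Y_n\mid G_n]$ satisfies
\begin{equation}\label{eq:var}
  \E(Y_n-m_n)^2\le\E\,\frac{|B(\rho_n,2r)|}{n}\xrightarrow[n\to\infty]{}0,
\end{equation}
because $|B(\rho_n,2r)|$ is at most $n$ and converges in distribution. Finally, $m_n$ is the average over $v$ of a fixed bounded function of $B(v,r)$. Under the hypothesis of (i) it therefore tends to $\E X_\rho$ in probability, and so in $L^1$. The triangle inequality now gives
\[
  \limsup_{n\to\infty}\E\bigl|\gir(G_n)-\gir(U,\rho)\bigr|\le2\delta_r.
\]
Let $r\to\infty$. Since $\rho$ precedes all its neighbours with positive probability, $\gir(U,\rho)>0$, and (i) follows.

For (ii), note that \eqref{eq:trunc} and \eqref{eq:var} give $\limsup_n\E|\gir(G_n)-m_n|\le\delta_r$ in all cases. As $m_n$ is a function of $G_n$ and $\E m_n\to\E X_\rho$, both $\E\bigl|\gir(G_n)-\E[\gir(G_n)\mid G_n]\bigr|$ and $|\egir(G_n)-\gir(U,\rho)|$ have upper limit at most $2\delta_r$. Let $r\to\infty$ again.
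\end{proof}

\section{Lower bound in trees}\label{sec:trees}

Let $\egic(G)=\E|\gis(G)|$, a quantity that is additive over components. Conditioning on the first vertex gives
\begin{equation}\label{eq:first}
  \egic(G)=1+\frac1{|V(G)|}\sum_{v\in V(G)}\egic(G-N[v]),
\end{equation}
where $N[v]$ is the closed neighbourhood of $v$. Put $\alpha_k=\egic(P_k)$ and $\alpha_0=0$.

Fix $n\ge4$. We split $\alpha_k$ into an affine part and an error, chosen so that the error vanishes at $k=n$:
\[
  \alpha_k=ck+b+\eps_k,\qquad\text{where}\quad c=\frac{\alpha_n+1}{n+3}\quad\text{and}\quad b=3c-1.
\]
All that we need to know about paths is in the next lemma, whose proof is given in Section~\ref{sec:alpha}.

\begin{lemma}\label{lem:eps}
We have $\eps_1>-\eps_2>\eps_3>\dots>(-1)^{n+1}\eps_n=0$. Moreover, $b+\eps_2=\eps_1/2$ and $3\eps_3=2(\eps_1+\eps_2)$.
\end{lemma}

Write $S_k=\eps_1+\dots+\eps_k$, with $S_0=0$. As the errors alternate in sign and decrease in size,
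\begin{equation}\label{eq:bounds}
  \eps_k\ge\eps_2\quad\text{and}\quad S_k\ge S_2\quad(1\le k\le n),
  \qquad\qquad S_k\le S_3\quad(2\le k\le n).
\end{equation}
The first two inequalities are strict unless $k=2$.

\subsection{Counting branches}\label{sec:branches}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We use induction on $n$. Every tree with at most three vertices is a path, so let $n\ge4$. Write $d_u$ for the degree of $u$. For a neighbour $w$ of $u$, the \defn{branch} $uw$ is the component of $T-u$ containing $w$; let $s_{uw}$ be its order.

The components of $T-N[v]$ are the branches $uw$ with $u\sim v$ and $w\ne v$, so the branch $uw$ arises from exactly $d_u-1$ vertices $v$. By \eqref{eq:first} and the induction hypothesis,
\[
  \egic(T)\ge1+\frac{\nu(T)}{n},\qquad\text{where}\quad
  \nu(T)=\sum_u(d_u-1)\sum_{w\sim u}\alpha_{s_{uw}},
\]
and equality holds for $T=P_n$. It suffices to show that $\nu(T)>\nu(P_n)$ when $T$ is not a path.

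Substitute $\alpha_s=cs+b+\eps_s$. Since $\sum_{w\sim u}s_{uw}=n-1$ and $\sum_u(d_u-1)=n-2$, the affine part contributes
\[
  c(n-1)(n-2)+b\sum_ud_u(d_u-1)=c(n-1)(n-2)+2b(n-2)+b\sum_u(d_u-1)(d_u-2).
\]
In the error part, write $d_u-1=(d_u-2)+1$. Reversing an edge turns $s_{uw}-1$ into $s_{wu}-1=n-1-s_{uw}$, so
\[
  \sum_u\sum_{w\sim u}\eps_{s_{uw}}
  =\sum_u\sum_{w\sim u}\bigl(S_{s_{uw}}-S_{s_{uw}-1}\bigr)
  =\sum_u\sum_{w\sim u}\bigl(S_{s_{uw}}-S_{n-1-s_{uw}}\bigr).
\]
Adding $2S_{n-2}+\sum_u(d_u-2)S_{n-2}=0$, we obtain the identity
\begin{equation}\label{eq:identity}
  \nu(T)=c(n-1)(n-2)+2b(n-2)+2S_{n-2}+\sum_uq_u,
\end{equation}
where
\[
  q_u=(d_u-2)\Bigl((d_u-1)b+S_{n-2}+\sum_{w\sim u}\eps_{s_{uw}}\Bigr)
      +\sum_{w\sim u}\bigl(S_{s_{uw}}-S_{n-1-s_{uw}}\bigr).
\]
If $d_u=1$, then $q_u=-(S_{n-2}+\eps_{n-1})+S_{n-1}=0$. If $d_u=2$, then the two branch orders add up to $n-1$, and again $q_u=0$. Applying \eqref{eq:identity} to $T$ and to $P_n$, we see that $\nu(T)-\nu(P_n)$ is the sum of $q_u$ over the vertices of degree at least three.

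Let $u$ have degree $d\ge3$. Then $n-1-s_{uw}\ge2$ for every $w\sim u$, so \eqref{eq:bounds} gives
\[
  q_u>(d-2)\bigl((d-1)b+S_2+d\eps_2\bigr)-d\eps_3.
\]
The inequality is strict because $S_{n-2}>S_2$ if $n\ge5$, while $\eps_{s_{uw}}=\eps_1>\eps_2$ if $n=4$. By Lemma~\ref{lem:eps},
\[
  (d-1)b+S_2+d\eps_2=\frac{d-1}{2}\,\eps_1+\eps_2+S_2\ge2S_2=3\eps_3.
\]
Hence $q_u>3(d-2)\eps_3-d\eps_3=2(d-3)\eps_3\ge0$. A tree other than a path has such a vertex $u$, so the proof is complete.
\end{proof}

\subsection{Properties of \texorpdfstring{$\alpha_k$}{alpha}}\label{sec:alpha}

\begin{proof}[Proof of Lemma~\ref{lem:eps}]
For paths, \eqref{eq:first} reads $k\alpha_k=k+2\sum_{j=1}^{k-2}\alpha_j$. Subtracting consecutive instances gives $(k+1)\alpha_{k+1}=k\alpha_k+2\alpha_{k-1}+1$ for $k\ge1$. Because $b=3c-1$, the sequence $ck+b$ satisfies the same recurrence. Therefore
\[
  (k+1)\eps_{k+1}=k\eps_k+2\eps_{k-1}\qquad(k\ge1).
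\]
Since $\eps_0=-b$, the cases $k=1,2$ are the two identities in the lemma.

In terms of $x_k=(-1)^{k+1}\eps_k$, the recurrence becomes
\[
  2x_{k-1}=kx_k+(k+1)x_{k+1}.
\]
Running it backwards from $x_n=0$ shows that $x_1,\dots,x_{n-1}$ all have the same sign. This sign is positive, since $\alpha_1=\alpha_2=1$ gives $x_1+x_2=\eps_1-\eps_2=c>0$. The recurrence now yields $x_{k-1}>x_k$ for $2\le k\le n-1$, where for $k=2$ we use $x_3>0$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:open}

\paragraph*{Explosive limits}
With one outside result, Theorem~\ref{thm:main} gives a law of large numbers under no growth assumption at all. By~\cite[Theorem~1]{CHK16} (see also~\cite[Lemma~3]{Sha26}), every finite graph $G$ and vertex $x$ satisfy $\E|\gis(G)\mathbin{\triangle}\gis(G-x)|\le1$, when both runs use the same labels.

Let $G_n$ converge locally in probability to any $(U,\rho)$, and obtain $G_n^{\Delta}$ by removing all edges at vertices of degree greater than $\Delta$. Deleting these vertices one at a time, and restoring them as isolated vertices, shows that $\E|\gir(G_n)-\gir(G_n^\Delta)|\le2\,\pr[d_{\rho_n}>\Delta]$. Balls of radius $r$ in $G_n^\Delta$ are determined by balls of radius $r+1$ in $G_n$, so $G_n^\Delta$ converges locally in probability. Its degrees are bounded, so by Theorem~\ref{thm:main}, $\gir(G_n^\Delta)$ tends in $L^1$ to a constant $\gir_\Delta$. Thus
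\[
  \limsup_{n\to\infty}\E|\gir(G_n)-\gir_\Delta|\le2\,\pr[d_\rho>\Delta].
\]
The right-hand side tends to $0$ as $\Delta\to\infty$. Hence $\gir_\Delta$ is a Cauchy sequence, and $\gir(G_n)$ converges in probability to its limit.

\paragraph*{Tree transformations}
In~\cite{KMMS}, uniqueness of the minimiser is presented as a consequence of a conjectured strict monotonicity of $\egir$ on Csikv\'ari's poset. Our proof compares each tree directly with the path, and does not decide whether that monotonicity holds.

\end{document}
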